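\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title[Sharp diameter of P.A. graphs with edge-steps]{Sharp asymptotics and exact values for the diameter of P.A. random graphs with edge-step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the preferential attachment graph in which step $s$ adds a vertex with probability $f(s)$ and otherwise adds an edge between existing vertices. Alves, Ribeiro and Sanchis found the order of its diameter for several classes of decreasing $f$. For every $f$ with $\limsup f<1$, we give an explicit sequence $k_t$ such that the diameter at time $t$ is $2k_t+O(\log(k_t+2))$ with high probability. The error is $O(1)$ as soon as $f$ is bounded by a negative power of $\log t$. For constant $f\in(0,1)$ the diameter is $(2+o(1))\log t/\log\log t$, and our error term has the correct order. If $f$ is regularly varying with index $-\gamma\in(-1,0)$, the diameter equals $\lceil 2/\gamma\rceil$ unless $2/\gamma$ is an integer. In that case it is $2/\gamma$ or $2/\gamma+1$, and we locate the threshold between the two values.
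\end{abstract}
\maketitle

\section{Introduction}

Barab\'asi and Albert \cite{BA} proposed preferential attachment as an explanation for the heavy-tailed degrees of real networks. When every new vertex brings the same number of edges, distances in the resulting graph are well understood. With one edge per vertex the graph is a tree of logarithmic height \cite{Pit}. With two or more, the diameter is asymptotic to $\log t/\log\log t$ \cite{BR}. For affine attachment rules, the order of the diameter was studied in \cite{DHH}, and the leading constants were found in \cite{CGH,DGLZ}.

Less is known when edges may also be inserted between existing vertices, as in the model of Cooper and Frieze \cite{CF}. In this paper we determine the diameter for the version of Alves, Ribeiro and Sanchis \cite{ARSdeg,ARS}, where the frequency of such insertions varies with time. We say that an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $t\to\infty$.

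\subsection{The model}
An \emph{edge-step function} is any function $f:\N\to[0,1]$. The graph $G_1$ consists of a vertex $v_1$ with a loop. Let $Z_s$, $s\ge2$, be independent Bernoulli variables with means $f(s)$. We obtain $G_s$ from $G_{s-1}$ by one of two operations.
\begin{itemize}
\item \emph{Vertex-step}, if $Z_s=1$. A new vertex $v_s$ is joined to a vertex of $G_{s-1}$, its \emph{parent}, chosen with probability proportional to degree.
\item \emph{Edge-step}, if $Z_s=0$. Two vertices of $G_{s-1}$ are chosen independently by the same rule and are joined by an edge. Loops and multiple edges are allowed.
\end{itemize}
The expected number of vertices is $F(t)=1+\sum_{2\le s\le t}f(s)$. We put $f(x)=f(\lfloor x\rfloor)$ for real $x\ge1$, and we use two conditions:
\begin{equation}\tag{B}\label{B}
\limsup_{t\to\infty}f(t)<1;
\end{equation}
\begin{equation}\tag{RV$_\gamma$}\label{RV}
\lim_{t\to\infty}f(xt)/f(t)=x^{-\gamma}\quad\text{for all }x>0.
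\end{equation}
Monotonicity is never assumed. Every non-increasing $f$ satisfies \eqref{B}, except $f\equiv1$, which gives the tree of \cite{Pit}.

\subsection{The size of the diameter}
The closest earlier work is \cite{ARS}, whose arXiv version we quote. For non-increasing $f$, its authors prove that a.a.s.
\[
\diam G_t\ge\frac13\min\Big\{\frac{\log t}{\log\log t},\frac{\log t}{\log(1/f(t))}\Big\}.
\]
They obtain upper bounds, of the same order in many cases, when $\sum_sf(s)/s<\infty$ or when $\sum_{t^{1/13}\le s\le t}f(s)/s<(\log t)^\kappa$ for some $\kappa<1$. For decreasing $f$ satisfying \eqref{RV} with $\gamma>0$, their bounds are $1/(4\gamma)$ and $100/\gamma+2$. For constant $f$, the best upper bound we know of is the general $O(\log t)$ bound of Mehrabian \cite{Meh}.

\subsubsection{General bounds}
Define
\begin{equation}\label{e:def}
\begin{gathered}
a_t(s)=\prod_{u=s+1}^t\Big(1-\frac{2-f(u)}{u}\Big),\qquad
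\psi_t=\sum_{s=2}^t\frac{f(s)a_t(s)}{s},\\
\mu_t=\frac12\log\frac1{1-\psi_t},\qquad
k_t=\max\Big\{k\ge0:\ \frac{t\,\mu_t^k}{k!}\ge1\Big\}.
\end{gathered}
\end{equation}
We will see that $\psi_t<1$. Roughly, $k_t$ is the height of the tallest tree that hangs from the rest of $G_t$ by a single edge.

\begin{theorem}[Lower bound]\label{t:lower}
If $f$ satisfies \eqref{B}, there is a constant $C$ such that a.a.s. $\diam G_t\ge2k_t-C$.
\end{theorem}

\begin{theorem}[Upper bound]\label{t:upper}
Let $f$ satisfy \eqref{B}, and put $p_t=\max_{\sqrt t\le s\le t}f(s)$. There is a constant $C$ such that a.a.s.
\[
\diam G_t\le 2k_t+C\Big(1+\frac{\log(k_t+1)}{\log(1/p_t)}\Big),
\]
where the fraction is read as $0$ if $p_t=0$.
\end{theorem}

To first order, only the weighted average $\phi_t=t^{-2}\sum_{s=2}^tsf(s)$ matters.

\begin{corollary}\label{c:gen}
Let $f$ satisfy \eqref{B}.
\begin{enumerate}[(a)]
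\item A.a.s.
\[
\diam G_t=(2+o(1))\,\frac{\log t}{\log\log t+\log(1/\phi_t)}+O(1).
\]
\item If $f(t)=O((\log t)^{-\alpha})$ for some $\alpha>0$, then a.a.s. $\diam G_t=2k_t+O(1)$.
\end{enumerate}
\end{corollary}

A non-increasing $f$ that satisfies either summation condition of \cite{ARS} falls under (b). For all such functions, the diameter is therefore determined up to an additive constant.

\subsubsection{Regularly varying functions}
In this class the additive constant can be removed as well. For integers $K\ge1$ put
\[
\Lambda_1(t)=F(t)-F(\sqrt t),\qquad\Lambda_{2K}(t)=tf(t)^K,\qquad\Lambda_{2K+1}(t)=tf(t)^Kf(\sqrt t).
\]

\begin{theorem}[Exact diameter]\label{t:rv}
Let $f$ satisfy \eqref{RV} with $\gamma>0$, and let $m\ge1$ be an integer. If $\Lambda_m(t)\to0$, then a.a.s. $\diam G_t\le m$. If $\Lambda_m(t)\to\infty$, then a.a.s. $\diam G_t\ge m+1$. In particular, a.a.s.:
\begin{enumerate}[(a)]
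\item $\diam G_t=\lceil2/\gamma\rceil$ if $\gamma<1$ and $2/\gamma\notin\N$;
\item $\diam G_t\in\{2/\gamma,\,2/\gamma+1\}$ if $\gamma<1$ and $2/\gamma\in\N$;
\item $\diam G_t\le3$ if $\gamma=1$, and $\diam G_t\le1$ if $\gamma>1$.
\end{enumerate}
\end{theorem}

Both values in (b) occur. The first is attained when $f(t)\sim t^{-\gamma}/\log t$, and the second when $f(t)\sim t^{-\gamma}\log t$.

\subsubsection{Slowly varying functions}
The first two families below are the ones for which \cite[Corollary 1]{ARS} gives the order of the diameter.

\begin{corollary}\label{c:sv}
A.a.s. the following hold.
\begin{enumerate}[(a)]
\item If $f(t)\sim(\log t)^{-\alpha}$ with $\alpha>0$, then $\diam G_t=\big(\frac{2}{1+\alpha}+o(1)\big)\frac{\log t}{\log\log t}$.
\item If $f(t)\sim e^{-(\log t)^\alpha}$ with $0<\alpha<1$, then $\diam G_t=(2+o(1))(\log t)^{1-\alpha}$.
\item If $f\equiv q\in(0,1)$, then $\diam G_t=(2+o(1))\frac{\log t}{\log\log t}$.
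\end{enumerate}
\end{corollary}

Our last result shows that Theorem \ref{t:upper} needs both its error term and its hypothesis.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[(a)]
\item If $f\equiv q\in(0,1)$, there are $c,C>0$ such that a.a.s.
\[
c\log\log t\le\diam G_t-2k_t\le C\log\log t.
\]
\item There are $f:\N\to\{0,1\}$ and a sequence of times along which $k_t\to\infty$ and a.a.s. $\diam G_t\ge\frac73k_t$.
\end{enumerate}
\end{theorem}

\subsection{Main technical ideas}
A longest geodesic consists of two thin ends joined through a core of high-degree vertices. This picture is familiar from \cite{CGH}. The main task here is to measure the ends precisely.

For the lower bound, \cite{ARS} applies the second moment method to isolated paths. We apply it to isolated trees of all shapes, and the sum over shapes produces the logarithm in $\mu_t$. The generating function involved is the classical one for depths in plane-oriented recursive trees (see \cite{Mah}).

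For the upper bound, \cite{ARS} bounds the length of all chains of successive parents among young vertices. Most long chains, however, are shortened by edge-steps. We condition on the ancestry of one half-edge and use a supermartingale to bound the probability that the chain, and the trees growing from it, receive no shortcut. The resulting rate is again $\mu_t$.

Several tools are borrowed. Uniform sampling of edges, which relates the graph to a random recursive tree, is the basis of \cite{Meh}. The independence along an ancestral line in Lemma \ref{l:line} goes back to Devroye \cite{Dev}. Layers of doubly exponentially growing degrees appear in \cite{RN,DHH}. Late edge-steps are used to join high-degree vertices in \cite{ARS,ARSclu,DD}.

\subsection{Organization}
Section \ref{s:tech} contains the common estimates. Theorems \ref{t:lower}, \ref{t:upper} and \ref{t:rv} are proved in Sections \ref{s:lower}, \ref{s:upper} and \ref{s:rv}, respectively. Section \ref{s:final} proves Theorem \ref{t:sharp} and lists what remains open.

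\subsection{Notation}
We write $D_s(v)$ for the degree of $v$ in $G_s$, which is $0$ if $v$ is not yet born, and $\Vol_s(A)=\sum_{v\in A}D_s(v)$. The $\sigma$-algebra $\cF_s$ is generated by the first $s$ steps. Distances are taken in $G_t$ unless stated otherwise. Positive constants $c,C$ may depend on $f$ and may change from line to line.

The time $t$ is always large, and we drop it from $a_t,\psi_t,\mu_t,k_t,\phi_t$. A statement made under a condition on $t$ is understood along the times that satisfy the condition. We set
\[
L=\log t,\qquad n=\lceil t/2\rceil,\qquad\ell=\lceil L^2\rceil,\qquad\Delta=(k+1)/\mu,\qquad u_0=\lceil t\sqrt\phi\,\rceil.
\]
Under \eqref{B} we fix $p$ with $\limsup f<p<1$ and put $\lambda=1/\max\{p_t,1/L\}$, so that $1/p\le\lambda\le L$. We exclude the trivial case where $f(s)=0$ for all $s\ge2$. Thus $ct^{-2}\le\phi\le1$.

\section{Technical estimates}\label{s:tech}

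We begin with the deterministic quantities. Telescoping gives
\begin{equation}\label{e:tel}
1-a(s)=\sum_{u=s+1}^t\frac{2-f(u)}{u}\,a(u).
\end{equation}
With $s=2$ this yields $\psi\le1-a(2)/2<1$.

\begin{lemma}\label{l:det}
\begin{enumerate}[(a)]
\item We have $\phi/2\le\psi\le C\phi$ and $a(s)\le s/t$. Also $a(s)\le C\phi s/u_0$ for $s\le u_0$, and $\sum_{xu_0<u\le t}f(u)/u\le x^{-2}$ for $x\ge1$.
\item Under \eqref{B}, $\limsup\psi_t<1$.
\item If $\psi$ is bounded away from $1$, then $\mu\asymp\psi\asymp\phi$, $k+2\le L$ and $\Delta\ge\sqrt L$. Moreover $\Delta>t^{1/(k+1)}$, and $\Delta\le2e\,t^{1/k}$ if $k\ge1$. Finally, $k=(1+o(1))L/\log(L/\phi)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The factors of $a(s)$ lie between $1-2/u$ and $1-1/u$. Hence $a(s)\le s/t$, $a(s)\ge s^2/(2t^2)$ for $s\ge2$, and $a(s)\le a(u_0)s/u_0$ for $s\le u_0$. Next,
\[
\sum_{xu_0<u\le t}\frac{f(u)}u\le(xu_0)^{-2}\sum_{u=2}^tuf(u)\le x^{-2}.
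\]
Taking $x=1$ gives $a(s)\le Cs^2/t^2$ for $s\ge u_0$, and in particular $a(u_0)\le C\phi$. Summing these bounds gives the estimates for $\psi$.

(b) For all but finitely many $s$ we have $f(s)\le p(2-f(s))$. So \eqref{e:tel} and $a(s)\le s/t$ give $\psi\le p+O(1/t)$.

(c) Clearly $\mu\asymp\psi$. The definition of $k$ gives $t<(k+1)!/\mu^{k+1}\le\Delta^{k+1}$ and $(k/(e\mu))^k\le t$. This proves the two bounds on $\Delta$ in terms of $t$, and $k=O(L/\log L)$. Since $\Delta\ge\max\{t^{1/(k+1)},c(k+1)\}$, we have $\Delta\ge\sqrt L$. It follows that $k=(1+o(1))L/\log\Delta+O(1)$. Finally, $L/\log\Delta\le k+1\le L$ implies $\log\Delta=\log(L/\phi)+O(\log\log\Delta)$.
\end{proof}

We now construct the graph from half-edges. Let $\cH_s=\{1,\dots,s\}\times\{1,2\}$. The edge of step $s$ consists of $(s,1)$ and $(s,2)$, and both elements of $\cH_1$ belong to $v_1$. For $s\ge2$, let the \emph{pointers} $\pi(s,1),\pi(s,2)$ be uniform on $\cH_{s-1}$, with all pointers and all $Z_s$ independent. If $Z_s=1$, then $(s,2)$ is a \emph{root}: it belongs to the new vertex $v_s$, and its pointer is unused. Every other half-edge $h\notin\cH_1$ belongs to the same vertex as $\pi(h)$. This produces the law of $(G_s)$. To \emph{fix step $s$} means to condition on $Z_s,\pi(s,1),\pi(s,2)$.

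The \emph{line} of a half-edge starts at that half-edge and stops in $\cH_1$. From a root $(s,2)$ it moves to $(s,1)$, and from any other $h$ it moves to $\pi(h)$. Let $\tau_1>\tau_2>\cdots$ be the times of its roots, with $\tau_i=1$ if there are fewer than $i$ roots, and put $w_i=v_{\tau_i}$. The starting half-edge belongs to $w_1$. If $\tau_i\ge2$, then $w_{i+1}$ is the parent of $w_i$, and the half-edges $(\tau_i,2)$ and $(\tau_i,1)$ belong to $w_i$ and $w_{i+1}$ respectively.

A line is \emph{short} if it visits at most $\ell$ steps. The event that a line takes a given value depends only on the steps it visits. Conditioning on it therefore leaves the other steps independent, with their original law.

\begin{lemma}\label{l:line}
Let $r\le t$, and let $\xi,\xi'$ be uniform on $\cH_r$, independent of each other and of the graph.
\begin{enumerate}[(a)]
\item The line of $\xi$ is short with probability at least $1-t^{-5}$. In particular, a.a.s. all lines in $\cH_t$ are short.
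\item For $s_1>\dots>s_j\ge2$, we have $\Pd(\tau_i=s_i\text{ for }i\le j)\le\prod_if(s_i)/(2s_i)$. Hence, for every function $z\ge0$,
\[
\Ed\Big[\mathbf 1_{\{\tau_j\ge2\}}\prod_{i\le j}z(\tau_i)\Big]\le\frac1{j!}\Big(\sum_{s=2}^r\frac{f(s)z(s)}{2s}\Big)^j.
\]
\item The probability that the first $j$ roots of $\xi$ and of $\xi'$ occur at $2j$ given distinct times is at most the product of $f(s)/(2s)$ over these times.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the part of the line outside $\cH_s$, its first element in $\cH_s$ is uniform on $\cH_s$ and independent of the first $s$ steps. So, conditionally, the line visits step $s$ with probability $1/s$ and has a root there with probability $f(s)/(2s)$. This proves (b). It also shows that the line fails to be short with probability at most $(1+L)^\ell/\ell!\le t^{-5}$.

For (c), cut both lines at their $j$-th root. Two lines that meet share their next root, so the two segments are disjoint. The event that a line begins with a given segment involves only its starting point, the pointers of half-edges in the segment, and the variables $Z_s$ with $(s,2)$ in the segment. For disjoint segments these events are independent. Sum over segments and apply (b).
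\end{proof}

Degrees grow according to the factors
\[
\rho_u=\frac{2-f(u)}{2(u-1)},\qquad g(s,T)=\prod_{u=s+1}^T(1+\rho_u).
\]
If $f\le q\le1$ on $(s,T]$, then Bernoulli's inequality and a logarithmic expansion give
\begin{equation}\label{e:g}
\Big(\frac Ts\Big)^{1-q/2}\le g(s,T)\le\frac Ts,\qquad g(s,T)\asymp\frac Ts\exp\Big(-\sum_{u=s+1}^T\frac{f(u)}{2u}\Big).
\end{equation}
In particular, $g(s,t)^{-2}\asymp a(s)$ for $2\le s\le t$.

\begin{lemma}\label{l:lap}
Fix the steps in a set $I$. Let $B\subset\cH_T$ consist of half-edges of steps in $I\cup\{1\}$, and let $\theta_h>0$ for $h\in B$. For a vertex $v$, let $\theta(v)$ be the largest $\theta_h$ with $h\in B$ belonging to $v$, or $0$ if there is none. Then, conditionally on the fixed steps,
\[
\Ed\exp\Big(-\sum_v\theta(v)D_T(v)\Big)\le\prod_{h=(s,i)\in B}\frac1{1+\theta_h\,g_I(s)},\qquad g_I(s)=\prod_{s<u\le T,\ u\notin I}(1+\rho_u).
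\]
\end{lemma}

\begin{proof}
Give each $h\in B$ its own colour. At a step outside $I$, each new half-edge other than a root inherits the colour of its pointer, if there is one. A half-edge of colour $h$ then belongs to the same vertex as $h$.

At time $u$, give colour $h$ the weight $z_u(h)=(1+(e^{\theta_h}-1)g_I(u))^{-1}$. Let $M_u$ be the product of the weights of the coloured half-edges in $\cH_u$, multiplied by $z_s(h)$ for every $h=(s,i)\in B$ with $s>u$. Steps in $I$ do not change $M_u$.

For $u\notin I$, let $x=\sum(1-z_u)/(2(u-1))$, the sum being over the coloured half-edges of $\cH_{u-1}$. The new half-edges contribute a factor with conditional mean
\[
(1-x)\big(1-(1-f(u))x\big)\le e^{-(2-f(u))x}=\prod e^{-\rho_u(1-z_u)}.
\]
Since $z_ue^{-\rho_u(1-z_u)}\le z_u/(1+\rho_u(1-z_u))=z_{u-1}$, the process $M_u$ is a supermartingale. Now $z_T(h)=e^{-\theta_h}$, so $M_T$ dominates the variable in the statement. Also $M_1$ is at most the stated product.
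\end{proof}

We record two special cases. First, if $s\le n$ and $v_s$ exists, then
\begin{equation}\label{e:one}
\Ed\big[e^{-\theta D_n(v_s)}\mid\cF_s\big]\le\frac1{\theta g(s,n)},\qquad\Pd(D_n(v_s)<d\mid\cF_s)\le\frac{e\,d}{g(s,n)}.
\end{equation}
Second, let $\ell\le r\le t$ and condition on one or two short lines starting in $\cH_r$. If $B$ consists of half-edges of the visited steps and all $\theta_h\le1$, then
\begin{equation}\label{e:lap}
\begin{gathered}
\Ed\Big[\exp\Big(-\sum_v\theta(v)D_{r\wedge n}(v)\Big)\Bigm|\text{lines}\Big]\le\prod_{h=(s,i)\in B}\zeta_r(s,\theta_h),\\
\zeta_r(s,\theta):=\min\Big\{1,\frac6{\theta\,g(s\vee\ell,r)}\Big\}.
\end{gathered}
\end{equation}
Indeed, omitting at most $2\ell$ steps after time $\ell$ costs a factor at most $3$ in $g$, and replacing $r$ by $r\wedge n$ costs a factor at most $2$. Half-edges later than $r\wedge n$ have $\zeta_r=1$ and can be dropped from $B$.

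The next lemma uses the steps after time $n$ to create edges.

\begin{lemma}\label{l:late}
Assume \eqref{B}. Condition on $\cF_n$ and fix at most $2\ell$ further steps. Let $A_i,B_i$ be vertex sets determined by this information, with the products $A_i\times B_i$ pairwise disjoint. With $c_0=(1-p)/12$, the probability that $G_t$ has no edge between $A_i$ and $B_i$ for any $i$ is at most
\[
\exp\Big(-\frac{c_0}t\sum_i\Vol_n(A_i)\Vol_n(B_i)\Big).
\]
\end{lemma}

\begin{proof}
At least $t/3$ steps in $(n,t]$ are not fixed. Independently, each is an edge-step whose pointers land on half-edges of $\cH_n$ in $A_i$ and $B_i$, for some $i$, with probability at least $(1-p)\sum_i\Vol_n(A_i)\Vol_n(B_i)/(4t^2)$.
\end{proof}

\begin{lemma}[The core]\label{l:core}
Assume \eqref{B}. Let $b=2/(1-\sqrt p)$, $L^b\le d\le t^{1/5}$ and $\cC_d=\{v:D_n(v)\ge d\}$. A.a.s. $v_1\in\cC_d$, $\Vol_n(\cC_d)\ge ct/d$, and any two vertices of $\cC_d$ are within distance
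\[
C\Big(1+\frac{\log(L/\log d)}{\log\lambda}\Big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:one} and $g(1,n)\ge\sqrt n$.

Apply Lemma \ref{l:lap} with $T=n$, $I=\{2,\dots,u\}$, $B=\cH_u$ and $\theta_h=1/g(u,n)$. It shows that $\Vol_n(V(G_u))\le ug(u,n)$ has probability at most $(e/4)^u$. So a.a.s. this happens for no $u\in[L,n]$. As $G_u$ has at most $u$ vertices, the vertices of degree at least $g(u,n)/2$ then have volume at least $ug(u,n)/2$.

Given $x\ge1$ and $q<1$, take $u=\lfloor n(2x)^{-2/(2-q)}\rfloor$. If $u\ge L$ and $f\le q$ on $(u,n]$, then $g(u,n)\ge2x$ by \eqref{e:g}. Hence
\begin{equation}\label{e:vol}
\Vol_n(\cC_x)\ge ux\ge ct\,x^{-q}.
\end{equation}
This applies with $q=1/\lambda$ for $x\le t^{1/5}$, since then $u\ge\sqrt t$. It applies with $q=p$ for $x\le t^\beta$, where $\beta=\frac12+\frac{1-p}4$. The volume claim follows.

Let $x\ge L^b$ and $x'\le x^{1/\sqrt q}$, with $x'$ in the range of \eqref{e:vol}. By Lemma \ref{l:late}, a given vertex of $\cC_x$ has no edge to $\cC_{x'}$ with probability at most $\exp(-cx^{1-\sqrt q})\le e^{-cL^2}$. Starting from $d$, iterate $x\mapsto x^{\sqrt\lambda}\wedge t^{1/5}$ until reaching $t^{1/5}$. Then iterate $x\mapsto x^{1/\sqrt p}\wedge t^\beta$ until reaching $t^\beta$. This takes at most $2\log(L/\log d)/\log\lambda+C$ iterations. Two given vertices of $\cC_{t^\beta}$ are non-adjacent with probability at most $\exp(-c_0t^{2\beta-1})$. A union bound completes the proof.
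\end{proof}

\section{General lower bound: proof of Theorem \ref{t:lower}}\label{s:lower}

We look for two tall trees, each attached to the rest of the graph by one edge. We first state two lemmas and deduce the theorem from them.

\begin{definition}[Isolated tree]
A \emph{shape} $\sigma$ of size $j$ assigns to each $i\in\{2,\dots,j\}$ one of the $2i-3$ symbols $(1,2)$, or $(l,1)$, $(l,2)$ with $2\le l<i$. Let $r<t$ and $S=\{s_1<\dots<s_j\}\subset(r,t]$. We call $(S,\sigma)$ an \emph{isolated tree} if:
\begin{itemize}
\item $Z_s=1$ for all $s\in S$;
\item the pointer $\pi(s_1,1)$, called the \emph{anchor}, lies in $\cH_r$;
\item $\pi(s_i,1)=(s_l,\epsilon)$ whenever $\sigma$ assigns $(l,\epsilon)$ to $i$;
\item no used pointer of a step in $(r,t]\setminus S$ lies in $S\times\{1,2\}$.
\end{itemize}
\end{definition}

The vertices $v_s$, $s\in S$, then form a tree rooted at $v_{s_1}$. Its only connection to the rest of $G_t$ is the edge of step $s_1$, and its height depends only on $\sigma$. Put
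\[
b_s=\frac{f(s)a(s)}{2s},\qquad e_j=\sum_{S\subset(r,t],\ |S|=j}\ \prod_{s\in S}b_s.
\]

\begin{lemma}\label{l:count}
Let $\cT$ be a set of shapes of size $j$, where $j^2=o(r)$. Let $N$ be the number of isolated trees with shape in $\cT$.
\begin{enumerate}[(a)]
\item If $r|\cT|e_j\to\infty$, then a.a.s. $N\ge r|\cT|e_j$.
\item Condition on the list of these trees and on all variables other than their anchors. Then the anchors are independent and uniform on $\cH_r$. Distances in $G_t$ between vertices of $G_r$ do not depend on them.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:shapes}
Let $\psi$ be bounded away from $1$. There is $K_0$ such that the following holds when $k\ge K_0$ and $r=\lfloor t\psi/k^2\rfloor$. We have $r\ge\sqrt t$, and there are $j\le\ell$ and a set $\cT$ of shapes of size $j$ and height at least $k-16$ with $r|\cT|e_j\ge c\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:lower}]
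If $k<K_0$ there is nothing to prove. Otherwise, by the two lemmas, there are a.a.s. two isolated trees of height at least $k-16$. Each has a vertex at distance at least $k-15$ from the vertex of its anchor. Let $X$ be the distance between the vertices of two uniform elements of $\cH_r$, independent of each other and of the graph. By Lemma \ref{l:count}(b), for every sequence $x=x_t$,
\begin{equation}\label{e:low}
\Pd(\diam G_t<2k-30+x)\le\Pd(X<x)+o(1).
\end{equation}
Take $x=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:count}]
Put $x_u=|S\cap[1,u)|/(u-1)$. The probability that $(S,\sigma)$ is an isolated tree equals
\[
2r\prod_{s\in S}\frac{f(s)}{2(s-1)}\prod_{u\in(r,t]\setminus S}(1-x_u)\big(1-(1-f(u))x_u\big).
\]
The factor indexed by $u$ has logarithm $-(2-f(u))|S\cap[1,u)|/u+O(j^2/u^2)$. Restoring the terms with $u\in S$ changes the sum by $O(j^2/r)$. So the probability is $(1+O(j^2/r))\,2r\prod_{s\in S}b_s$, and $\Ed N=(2+o(1))r|\cT|e_j$.

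For disjoint $S,S'$, the same calculation with $S\cup S'$ shows that the joint probability is $1+O(j^2/r)$ times the product of the individual probabilities. Distinct isolated trees cannot overlap. Indeed, following pointers from any step of $S$ identifies $s_1$, and $S$ is the set of all steps whose used pointers lead to step $s_1$. Hence $\operatorname{Var}N\le\Ed N+o((\Ed N)^2)$, and Chebyshev's inequality gives (a).

For (b), moving an anchor within $\cH_r$ does not change the list of isolated trees. It does not change the graph outside the trees either, since no half-edge outside a tree points into it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:shapes}]
Take $K_0\ge32$. By Lemma \ref{l:det}(c), $\psi\ge c/\Delta$ and $\psi/k^2\ge c\Delta^{-2}$. Thus $r\ge ct\Delta^{-2}\ge\sqrt t$.

Put $y=\psi(1-2k^{-2})$ and $\mu'=-\frac12\log(1-y)$. Since $b_s\le1/(2t)$, for $j\le\ell$ we have
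\[
j!\,e_j\ge\Big(\sum_{r<s\le t}b_s-\frac\ell{2t}\Big)^j\ge\Big(\frac\psi2-\frac rt\Big)^j\ge\Big(\frac y2\Big)^j.
\]
Also $\mu'\ge\mu(1-C/k^2)$. So $(\mu')^i\ge\mu^i/2$ for all $i\le k$, provided $K_0$ is large.

A tree of size $j$ has $2j-1$ half-edges at its own vertices. Let $h_{j,i}$ be the total number, over all shapes of size $j$, of those at a vertex of depth $i$. Put $h_j(x)=\sum_ih_{j,i}x^i$. A shape of size $j+1$ arises by choosing one half-edge in a shape of size $j$. This adds one half-edge at the same depth and one a level deeper. Hence $h_1=1$ and $h_{j+1}(x)=(2j+x)h_j(x)$, which gives
\[
\sum_{j\ge1}h_j(x)\frac{(y/2)^{j-1}}{(j-1)!}=(1-y)^{-1-x/2}=\frac{e^{\mu'x}}{1-y}.
\]
For $i=k-16$, the coefficient of $x^i$ is at least
\[
\frac{\mu^i}{2\,i!}\ge\frac12\Big(\frac\Delta2\Big)^{16}\frac{\mu^k}{k!}\ge\frac{c\Delta^{16}}t.
\]
As $h_j(1)\le2^{j-1}j!$, the terms with $j>\ell$ contribute at most $\sum_{j>\ell}jy^{j-1}=o(1/t)$. So for some $j\le\ell$,
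\[
h_{j,i}\frac{(y/2)^{j-1}}{(j-1)!}\ge\frac{c\Delta^{16}}{t\ell}.
\]
Let $\cT$ be the set of shapes of size $j$ and height at least $i$. Then $|\cT|\ge h_{j,i}/(2j)$, and
\[
r|\cT|e_j\ge c\,\frac rt\,\frac{y\,\Delta^{16}}{\ell^3}\ge c\Delta,
\]
because $r/t\ge c\Delta^{-2}$, $y\ge c/\Delta$ and $\ell^3\le C\Delta^{12}$.
\end{proof}

\section{General upper bound: proof of Theorem \ref{t:upper}}\label{s:upper}

Throughout this section we assume \eqref{B}. We must show that every vertex is within distance about $k$ of the core. When $k$ is small, it is enough to estimate the rate $\mu$ roughly. When $k$ is large, we need it with relative error $O(1/L)$.

\begin{lemma}\label{l:small}
If $k+1\le L^{1/3}$ and $d=t^{1/(5(k+1)^2)}$, then a.a.s. every vertex is within distance $k+12$ of $\cC_d$.
\end{lemma}

\begin{lemma}\label{l:large}
If $k+1>L^{1/3}$ and $d=L^b$, then a.a.s. every vertex is within distance $k+C\log L/\log\lambda$ of $\cC_d$.
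\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:upper} and of the corollaries]
In both cases Lemma \ref{l:core} applies, and $\log(L/\log d)\le C(1+\log(k+1))$. In the second case also $\log L\le3\log(k+1)$. So a.a.s.
\[
\diam G_t\le2k+C\Big(1+\frac{\log(k+1)}{\log\lambda}\Big).
\]
Since $\log\lambda=\min\{\log(1/p_t),\log L\}$ and $k+1\le L$, the theorem follows.

Corollary \ref{c:gen}(a) follows from Theorems \ref{t:lower} and \ref{t:upper} and Lemma \ref{l:det}(c). In part (b) we have $\log(1/p_t)\ge c\log L$. In each case of Corollary \ref{c:sv} we have $\phi_t\sim f(t)/2$, so Corollary \ref{c:gen}(a) gives the stated formulas.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
We work on the $\cF_n$-measurable event that $v_1\in\cC_d$ and $\Vol_n(\cC_d)\ge ct/d$, which holds a.a.s. Let $\xi$ be uniform on $\cH_t$, and condition on its line being a given short line.

If $\dist(w_1,\cC_d)>j+1$, then $\tau_j\ge2$ and there is no edge between $A=\{w_1,\dots,w_{j+1}\}$ and $\cC_d$. By Lemma \ref{l:late}, given $\cF_n$ and the visited steps, the latter has probability at most $e^{-\theta\Vol_n(A)}$ with $\theta=c/d$. Apply \eqref{e:lap} to the $2j$ half-edges of the steps $\tau_1,\dots,\tau_j$, and then Lemma \ref{l:line}(b). The expected number of half-edges with a short line whose vertex is farther than $j+1$ from $\cC_d$ is at most $2t\nu^j/j!$, where by \eqref{e:g}
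\[
\nu=\sum_{s=2}^t\frac{f(s)}{2s}\zeta_t(s,\theta)^2\le Cd^2\Big(\psi+\frac{L\ell}t\Big)\le Cd^2(\mu+t^{-1/2}).
\]

If $\mu\le t^{-1/2}$, then $\nu\le Ct^{-1/10}$, and we take $j=11$. Otherwise, since $t^{1/(k+1)^2}\to\infty$,
\[
\nu\le\mu\,t^{1/(2(k+1)^2)}\le\mu\,\Delta^{1/(2(k+1))}.
\]
We then take $j=k+3$. The definition of $k$ gives $t\mu^j/j!\le\Delta^{-2}$, so $t\nu^j/j!\le\Delta^{-1/2}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:large}]
Here $\Delta=t^{o(1)}$ and $\phi=t^{-o(1)}$, by Lemma \ref{l:det}(c). With a constant $A_0\ge5$ to be chosen, put
\[
s_0=\lfloor u_0L^{-3}\rfloor=t^{1-o(1)},\qquad\eta=L^{-6},\qquad m=\lceil A_0\log L/\log\lambda\rceil,\qquad j=k+2.
\]
Let $W_s$ be the set of vertices within $G_s$-distance $m$ of $\{v_1\}\cup\{v:D_{s\wedge n}(v)\ge d\}$. These sets increase with $s$, and $W_s$ is $\cF_s$-measurable. All their vertices are within distance $m$ of $\cC_d\cup\{v_1\}$.

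\medskip
\noindent\underline{Step 1: the sets $W_s$ carry almost all the volume.} We claim that a.a.s.
\begin{equation}\label{e:W}
\Vol_s(W_s)\ge2s(1-\eta)\quad\text{for all }s_0\le s\le t.
\end{equation}
Fix $r\in[s_0,t]$ and let $\xi$ be uniform on $\cH_r$. If $w_1\notin W_r$, then $\tau_m\ge2$ and $\sum_{i\le m}D_{r\wedge n}(w_i)/d\le m$. Apply \eqref{e:lap} to the first $m$ roots with $\theta_h=1/d$, and then Lemma \ref{l:line}. This gives $\Pd(w_1\notin W_r)\le t^{-5}+(e\nu')^m/m!$, where
\[
\nu'=\sum_{s=2}^r\frac{f(s)}{2s}\min\Big\{1,6d\sqrt{\frac{s\vee\ell}r}\Big\}\le\frac{C\log L}\lambda.
\]
For the last bound, the terms with $s<\sqrt t$ sum to at most $t^{-1/5}$, and in the others $f(s)\le1/\lambda$. Thus
\[
(e\nu')^m/m!\le\lambda^{-m}e^{e\lambda\nu'}\le L^{C-A_0}.
\]
Choose $A_0$ so that this is at most $L^{-15}$. By Markov's inequality, $\Vol_r(W_r)<2r(1-\eta/2)$ has probability $O(L^{-9})$. Take a union bound over a grid of $O(L^7)$ times from $s_0$ to $t$, with consecutive ratios at most $1+\eta/2$. Since $\Vol_s(W_s)$ is non-decreasing, \eqref{e:W} follows.

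\medskip
\noindent\underline{Step 2: a supermartingale.} Define weights $z_s(i)\in(0,1]$ for $-1\le i\le m$ as follows. Set $z_s(-1)=1$ and $z_t(i)=1$. For $s_0<s\le t$ and $i\ge0$, set
\begin{equation}\label{e:z}
z_{s-1}(i)=z_s(i)\exp\Big(-\frac1s\Big[(1-f(s))(1-\eta)+\frac{f(s)}2\big(1-z_s(i)z_s(i-1)\big)\Big]\Big).
\end{equation}
For $s<s_0$, set $z_s=z_{s_0}$.

Let $\xi$ be uniform on $\cH_t$. Condition on a short line with $\tau_j\ge2$, and fix the steps it visits. Give the label $m$ to the $2j$ half-edges of the steps $\tau_1,\dots,\tau_j$. At an unvisited vertex-step $s>s_0$ such that $\pi(s,1)$ has label $i$, give $(s,1)$ the label $i$ and, if $i\ge1$, give $(s,2)$ the label $i-1$. No other labels are given. Every labelled half-edge belongs to a vertex within distance $j+m$ of $w_1$.

Call the process \emph{alive} at time $s\ge s_0$ if two conditions hold for every $u\in[s_0,s]$:
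\begin{itemize}
\item $\Vol_u(W_u)\ge2u(1-\eta)$;
\item no labelled half-edge of $\cH_u$ belongs to a vertex within $G_u$-distance $1$ of $W_u$.
\end{itemize}
Let $A_s$ be the set of labelled half-edges in $\cH_s$, let $i(h)$ be the label of $h$, and put
\[
M_s=\mathbf 1_{\{\text{alive at }s\}}\prod_{h\in A_s}z_s(i(h))\prod_{l\le j:\ \tau_l>s}z_{\tau_l}(m)^2.
\]
Suppose the process is alive at time $s-1$. Then no element of $A_{s-1}$ belongs to a vertex of $W_{s-1}$, so $|A_{s-1}|\le2\eta s$.

Let $s$ be unvisited. An edge-step with one pointer in $A_{s-1}$ and the other at $W_{s-1}$ kills the process. This has probability at least $(1-f(s))(1-\eta)|A_{s-1}|/(s-1)$. A vertex-step pointing to a given half-edge of label $i$ has probability $f(s)/(2(s-1))$ and contributes the factor $z_s(i)z_s(i-1)$. So the factor contributed by step $s$ has mean at most
\[
1-\frac1{s-1}\sum_{h\in A_{s-1}}\Big[(1-f(s))(1-\eta)+\frac{f(s)}2\big(1-z_s(i(h))z_s(i(h)-1)\big)\Big].
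\]
By \eqref{e:z}, this is at most $\prod_{h\in A_{s-1}}z_{s-1}(i(h))/z_s(i(h))$. Hence $\Ed[M_s\mid\cF_{s-1}]\le M_{s-1}$ under the conditioned law.

If $s$ is visited, then $z_s\le e^{1/s}z_{s-1}$ gives $M_s\le e^{2\eta}M_{s-1}$. At most $\ell$ steps are visited, and $e^{2\eta\ell}\le2$. Therefore
\[
\Pd(\text{alive at }t\mid\text{line})\le2\prod_{l\le j}z_{\tau_l}(m)^2.
\]
If \eqref{e:W} holds and $w_1$ is farther than $j+2m+1$ from $\cC_d\cup\{v_1\}$, then $\tau_j\ge2$ and the process is alive at time $t$. By Lemma \ref{l:line}(b), the expected number of such half-edges with a short line, on the event \eqref{e:W}, is at most
\begin{equation}\label{e:first}
\frac{4t\,\nu^j}{j!},\qquad\text{where }\nu=\sum_{s=2}^t\frac{f(s)}{2s}z_s(m)^2.
\end{equation}

\medskip
\noindent\underline{Step 3: $\nu\le(1+C/L)\mu$.} We compare $z_s(m)$ with the positive numbers $q_s$ defined by
\[
q_s^2=\frac{a(s)}{1-y_s},\qquad y_s=\sum_{u=s+1}^t\frac{f(u)a(u)}u\qquad(s_0\le s\le t).
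\]
We have $q_t=1$, and $q_s\le1$ by \eqref{e:tel}. Moreover,
\[
\frac{q_{s-1}^2}{q_s^2}=\Big(1-\frac{2-f(s)}s\Big)\Big(1-\frac{f(s)q_s^2}s\Big)^{-1},
\]
so that
\[
\log\frac{q_{s-1}}{q_s}=-\frac1s\Big[1-f(s)+\frac{f(s)}2(1-q_s^2)\Big]+O(s^{-2}).
\]
Put $\e_s(i)=\log(z_s(i)/q_s)$ for $0\le i\le m$. Since $\eta s_0\to\infty$, comparison with \eqref{e:z} gives
\[
\e_{s-1}(i)-\e_s(i)\le\frac{2\eta}s+\frac{f(s)}{2s}\big(z_s(i)z_s(i-1)-q_s^2\big).
\]
The last bracket is at most $1$. For $i\ge1$ it is also at most the positive part of $\e_s(i)+\e_s(i-1)$. So with $E_s=\max\{1,\max_i\lambda^i\e_s(i)\}$, the bracket is at most $2\lambda^{1-i}E_s$ for every $i\ge0$. Hence
\[
E_{s-1}\le\Big(1+\frac{\lambda f(s)}s\Big)E_s+\frac{2\eta\lambda^m}s,\qquad E_t=1.
\]
Splitting the following sum at $Lu_0$ and using Lemma \ref{l:det}(a), we get
\[
\lambda\sum_{s_0<s\le t}\frac{f(s)}s\le\log\frac{Lu_0}{s_0}+\frac\lambda{L^2}\le4\log L+2.
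\]
It follows that $\e_s(m)\le CL^4(\lambda^{-m}+2\eta L)\le C/L$ for all $s\in[s_0,t]$. Now
\[
\sum_{s_0<s\le t}\frac{f(s)}{2s}q_s^2=\frac12\sum_{s_0<s\le t}\frac{y_{s-1}-y_s}{1-y_s}\le\frac12\int_0^\psi\frac{dx}{1-x}=\mu.
\]
By Lemma \ref{l:det}, the terms of $\nu$ with $s\le s_0$ sum to at most $CL\,a(s_0)\le C\mu/L^2$. This completes Step 3.

As $j=k+2\le L$, the bound \eqref{e:first} is at most $Ct\mu^{k+2}/(k+2)!\le C/\Delta\to0$. Since a.a.s. $v_1\in\cC_d$, the lemma follows.
\end{proof}

\section{Regularly varying functions: proof of Theorem \ref{t:rv}}\label{s:rv}

We use the following standard consequences of \eqref{RV} with $\gamma>0$ \cite[Chapter 1]{BGT}. The convergence in \eqref{RV} is uniform on compact subsets of $(0,\infty)$, and $f(t)=t^{-\gamma+o(1)}$. By Karamata's theorem,
\[
\sum_{s>x}\frac{f(s)}s\sim\frac{f(x)}\gamma,\qquad\sum_{s\le x}s^if(s)\sim\frac{x^{i+1}f(x)}{i+1-\gamma}\quad\text{if }i+1>\gamma.
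\]
In particular \eqref{B} holds, and $g(s,T)\asymp T/s$ by \eqref{e:g}.

For $m\ge2$ we have $\Lambda_m(t)=t^{1-m\gamma/2+o(1)}$, and $\Lambda_1(t)\to0$ if $\gamma>1$. So (a)--(c) follow from the first two assertions of the theorem. The lower bounds need one more estimate.

\begin{lemma}\label{l:adj}
Let $2\le s<s'\le t$. Given $(Z_u)_{u\ge2}$ with $Z_s=Z_{s'}=1$, the vertices $v_s$ and $v_{s'}$ are adjacent in $G_t$ with probability at most $t/(ss')$.
\end{lemma}

\begin{proof}
Step $u$ multiplies the conditional mean of $D(v_s)$ by at most $u/(u-1)$. For $u>s'$, it multiplies that of $D(v_s)D(v_{s'})$ by at most
\[
1+\frac2{u-1}+\frac1{2(u-1)^2}\le\Big(\frac u{u-1}\Big)^2.
\]
Hence $\Ed D_u(v_s)\le u/s$ and $\Ed[D_u(v_s)D_u(v_{s'})]\le u^2/(ss')$. So step $s'$ joins the two vertices with probability at most $1/(2s)$, and each later step does so with probability at most $1/(2ss')$.
\end{proof}

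\begin{proof}[Proof of Theorem \ref{t:rv}]
\noindent\underline{Upper bounds.} Suppose that $\Lambda_m\to0$. By \eqref{e:one}, the event $\mathcal E=\{D_n(v_1)\ge\delta t\}$ has probability at least $1-C\delta$ for $\delta\in(0,1)$. It therefore suffices to show, for each fixed $\delta$, that $\Pd(\mathcal E,\ \diam G_t>m)\to0$. All counts below are restricted to $\mathcal E$ and to short lines.

\emph{The case $m=1$.} Since $\Lambda_1(t)+\Lambda_1(t^{1/2})+\Lambda_1(t^{1/4})\to0$, a.a.s. no vertex is born in $(t^{1/8},t]$. By \eqref{e:one}, some earlier vertex has $D_n<t^{2/3}$ with probability at most $\sum_{s\le t^{1/8}}Cst^{-1/3}\to0$. By Lemma \ref{l:late}, a.a.s. any two vertices are then adjacent.

\emph{The case $m=2$.} By Lemma \ref{l:late} and \eqref{e:one}, the expected number of other vertices not adjacent to $v_1$ is at most $C_\delta t^{-1}\sum_{s\le t}sf(s)$. This is $O(\Lambda_2)$ if $\gamma\le1$, and $o(1)$ if $\gamma>1$.

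\emph{The case $m\ge3$.} Let $\bar f=f$ if $\gamma<1$, and $\bar f(s)=s^{-3/4}$ otherwise. Define $\bar\Lambda_m$ from $\bar f$. In both cases $\bar\Lambda_m\to0$. Karamata's theorem gives
\begin{equation}\label{e:kar}
\sum_{s=2}^t\frac{f(s)}{2s}\zeta_t(s,\theta)\le C\sum_{s=2}^t\frac{\bar f(s)}s\min\Big\{1,\frac{s\vee\ell}{\theta t}\Big\}\le C\bar f(\theta t)\qquad(t^{-2/3}\le\theta\le1).
\end{equation}
Call a half-edge \emph{$K$-remote} if its vertex is farther than $K$ from $v_1$. In that case $\tau_{K+1}\ge2$, and none of $w_1,\dots,w_K$ is adjacent to $v_1$. We apply Lemma \ref{l:late}, then \eqref{e:lap} to the first $K$ roots with $\theta_h=c_0\delta$, and then Lemma \ref{l:line}(b) and \eqref{e:kar}. The expected number of $K$-remote half-edges is at most $C_\delta t\bar f(t)^K=C_\delta\bar\Lambda_{2K}$. This settles $m=2K$.

Let $m=2K+1$. Then $\bar\Lambda_{2K+2}\to0$, so we may assume that all vertices are within distance $K+1$ of $v_1$. Repeat the last estimate with the root of $w_{K+1}$ added to $B$, with $\theta_h=t^{-1/2}$. The expected number of $K$-remote half-edges with $D_n(w_{K+1})<\sqrt t$ is at most $C_\delta t\bar f(t)^K\bar f(\sqrt t)\to0$. So we may assume that there are none.

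Suppose now that two half-edges have vertices at distance greater than $2K+1$, and mark the second line by primes. Both half-edges are $K$-remote. The $2K+2$ vertices $w_i,w_i'$, $i\le K+1$, are distinct, and $u=w_{K+1}$ and $u'=w'_{K+1}$ are not adjacent. Since $D_n(u),D_n(u')\ge\sqrt t$, we have
\[
\frac{D_n(u)D_n(u')}t\ge\frac{D_n(u)+D_n(u')}{2\sqrt t}.
\]
By Lemma \ref{l:late}, given $\cF_n$ and the steps visited by the two lines, all the forbidden edges are absent with probability at most
\[
\exp\Big(-c_0\delta\sum_{i\le K}\big(D_n(w_i)+D_n(w_i')\big)-\frac{c_0}{2\sqrt t}\big(D_n(u)+D_n(u')\big)\Big).
\]
By \eqref{e:lap}, Lemma \ref{l:line}(c) and \eqref{e:kar}, the expected number of such pairs is at most $C_\delta\bar\Lambda_{2K+1}^2\to0$.

\medskip
\noindent\underline{Lower bounds.} Suppose that $\Lambda_m\to\infty$. Below, $R$ is a large constant, which tends to infinity after $t$.

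\emph{The case $m=1$.} Uniform convergence gives $F(R\sqrt t)-F(\sqrt t)\le C_R(F(2R\sqrt t)-F(R\sqrt t))$. Hence $F(t)-F(R\sqrt t)\to\infty$, and a.a.s. at least two vertices are born in $(R\sqrt t,t]$. By Lemma \ref{l:adj}, the first two are adjacent with probability at most $R^{-2}$.

For $m\ge2$, put $K=\lfloor m/2\rfloor$, so that $\Lambda_{2K}\to\infty$. Apply Lemma \ref{l:count} with $r=n$ and the shape of size $K$ that assigns $(i-1,2)$ to each $i$. This shape is a path. As $b_s\ge cf(t)/t$ on $(n,t]$, there are a.a.s. at least $c\Lambda_{2K}$ isolated paths, with independent uniform anchors in $\cH_n$. If two paths are anchored at $u$ and $u'$, their ends are at distance $2K+\dist(u,u')$.

\emph{The case $m=2K$.} Here $tf(t)\to\infty$, so a second vertex is almost surely born at some finite time. By \eqref{e:one}, with probability tending to $1$ as $\delta\to0$, uniformly in large $t$, both this vertex and $v_1$ have $D_n\ge\delta t$. Each of them then a.a.s. carries an anchor, and so $\diam G_t\ge2K+1$.

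\emph{The case $m=2K+1$.} Here $\gamma\le2/3$. Let $U$ be the set of vertices born in $(R\sqrt t,2R\sqrt t]$. Its size is a sum of independent indicators with mean $M\ge c_R\sqrt tf(\sqrt t)\to\infty$. Let $U'=\{v\in U:D_n(v)\ge\sqrt t/R^2\}$.

By \eqref{e:one}, $\Ed|U\setminus U'|\le CM/R$. By Lemma \ref{l:adj}, the expected number of ordered pairs of distinct adjacent vertices in $U$ is at most $M^2/R^2$. So, with probability at least $1-C/R-o(1)$, we have $|U'|\ge M/2$ and there are at most $M^2/R$ such pairs. This event does not depend on the anchors.

Mark $\lfloor\sqrt t/R^2\rfloor$ half-edges of $\cH_n$ at each vertex of $U'$. Each anchor is marked with probability at least $c_Rf(\sqrt t)$. Since $\Lambda_{2K}f(\sqrt t)\to\infty$, a.a.s. at least two anchors are marked. The vertices of the first two are independent and uniform on $U'$. They are equal or adjacent with probability at most $2/M+4/R$. Otherwise $\diam G_t\ge2K+2$.
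\end{proof}

\section{Final comments}\label{s:final}

We now prove Theorem \ref{t:sharp}. In view of \eqref{e:low}, both parts reduce to a lower bound on the distance $X$. For this we need an upper bound on degrees.

\begin{lemma}\label{l:max}
For every $f$, a.a.s. $D_u(v_s)\le L^3g(s,u)$ for all vertices $v_s$ and all $u\in[s,t]$.
\end{lemma}

\begin{proof}
Fix $s\le u$. Put $\theta_u=e^{-2}/(Lg(s,u))$ and $\theta_{i-1}=\theta_i(1+\rho_i)(1+\rho_i/L)$ for $s<i\le u$. Since $\sum_{i\le t}\rho_i\le2L$, all $\theta_i$ are at most $1/L$. Hence $\theta_i+\rho_i(e^{\theta_i}-1)\le\theta_{i-1}$. Writing $D_i=D_i(v_s)$, we get
\[
\Ed\big[e^{\theta_iD_i}\mid\cF_{i-1}\big]\le\exp\big(D_{i-1}(\theta_i+\rho_i(e^{\theta_i}-1))\big)\le e^{\theta_{i-1}D_{i-1}}.
\]
So $\Pd(D_u>L^3g(s,u))\le Ce^{-cL^2}$, and a union bound finishes the proof.
\end{proof}

\subsection*{The size of the error term}

\begin{proof}[Proof of Theorem \ref{t:sharp}(a)]
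The upper bound follows from Theorem \ref{t:upper}. For the lower bound, note that $r\ge t/L^2$ in \eqref{e:low}. On the event of Lemma \ref{l:max}, every set of $xt$ vertices has volume at most
\[
L^3\sum_{s\le xt}g(s,t)\le CL^3t\,x^{q/2}.
\]
If the ball of radius $i$ around a vertex has $x_it$ vertices, then $x_0=1/t$ and $x_{i+1}\le L^4x_i^{q/2}$. By induction, $\log(1/x_i)\ge(q/2)^iL-8\log L$. For $i=\lfloor\log L/(2\log(2/q))\rfloor$, every ball of radius $i$ therefore has volume at most $te^{-c\sqrt L}=o(r)$. Thus a.a.s. $X>i$, and \eqref{e:low} applies.
\end{proof}

\subsection*{Dropping condition (B)}
If $f$ equals $1$ on long intervals, the middle of a longest geodesic can be comparable in length to its ends. The proof below counts paths in the manner of \cite{BR}.

\begin{proof}[Proof of Theorem \ref{t:sharp}(b)]
Choose times $t_i\to\infty$ with $t_{i-1}\le\log t_i$. For $t=t_i$, put $R=e^{\sqrt L}$, and let $f=1$ on $(t_{i-1},t/R]$ and $f=0$ on $(t/R,t]$. Along these times $\psi\asymp\phi\asymp R^{-2}$. So $k\sim\sqrt L/2$ by Lemma \ref{l:det}, and \eqref{e:low} holds with $r\ge tR^{-3}$.

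By \eqref{e:g}, $g(s,u)\le C\sqrt{LRu/s}$. So by Lemma \ref{l:max}, a.a.s. $D_u(v_s)\le R\sqrt{u/s}$ for all $s\le u\le t$. Call this event $\mathcal D$.

Let $s<s'$. As long as these degree bounds hold, step $s'$ joins $v_s$ and $v_{s'}$ with conditional probability at most $R/\sqrt{ss'}$. A step $u>s'$ does so with conditional probability at most $R^2/(2(u-1)\sqrt{ss'})$. These bounds sum to at most $R^3/\sqrt{ss'}$.

The edges of a path are created at distinct steps. Conditioning on these steps in order, we find that $\mathcal D$ holds and a given path $v_{s_0},\dots,v_{s_j}$ is present with probability at most $\prod_{l<j}R^3/\sqrt{s_ls_{l+1}}$. On $\mathcal D$, a uniform element of $\cH_r$ belongs to $v_s$ with probability at most $R/\sqrt{rs}$. Summing over paths,
\[
\Pd(\mathcal D,\ X=j)\le\frac{R^{3j+2}(1+L)^{j+1}}r\le\frac{R^{4j+6}}t.
\]
The sum over $j\le\sqrt L/5$ tends to $0$. By \eqref{e:low}, a.a.s. $\diam G_t\ge2k-30+\sqrt L/5=(12/5+o(1))k$.
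\end{proof}

\subsection*{What remains open}
When $\Lambda_m$ stays bounded away from $0$ and $\infty$, as for $f(t)=t^{-2/m}$ with $m\ge3$, Theorem \ref{t:rv} confines the diameter to two values but does not give their limiting probabilities. For constant $f$ we have found the order of the term $\diam G_t-2k_t$, but not its leading constant. Finally, Theorem \ref{t:sharp}(b) shows that $2k_t$ is not the first-order diameter for all functions with $\limsup f=1$, and we have no general formula for that class.

\end{document}
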